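\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dtw}{\underline{d}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\tHF}{\underline{\mathrm{HF}}}
\newcommand{\tCF}{\underline{\mathrm{CF}}}
\newcommand{\spinc}{spin$^c$~}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
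\DeclareMathOperator{\Hom}{Hom}

\title[Zero-surgeries, concordance, and the Thurston norm]{Torsion in zero-surgeries and concordance bounds on the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give lower bounds on the Thurston norm that hold throughout the strong concordance class of a link in $S^3$, for any number of components, any linking numbers, and every integral class. The bounds form a sequence. Its first term implies the inequality of Celoria and Golla, and for knots the sequence implies Hom's bound on the concordance genus. The proof rests on an optimal estimate for the $U$-torsion in the Heegaard Floer homology of a zero-surgery. We exhibit topologically slice links on which our bound is sharp and arbitrarily large while that of Celoria and Golla is constant, and knots on which it exceeds both earlier bounds.
\end{abstract}

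\maketitle

\section{Introduction}

Let $L\subset S^3$ be an oriented link with exterior $E$, and let $x_L$ be the Thurston norm~\cite{Th} on $H^1(E)\cong H_2(E,\partial E)$. If $L'$ is strongly concordant to $L$, in symbols $L'\sim L$, then matching the meridians identifies the first cohomology groups of the two exteriors. We ask how small $x_{L'}(\phi)$ can become, for a fixed class $\phi$.

Celoria and Golla studied this question when $L=K_0\cup K_1$ has two components, $\lk(K_0,K_1)=0$, and $\phi$ is the class $\phi_0$ of a Seifert surface for $K_0$ disjoint from $K_1$. Let $Y$ be the $(0,n)$-surgery along $L$, with a torsion \spinc structure $\ft$, and let $\dtw$ be the twisted correction term of~\cite{BG}. They proved~\cite[Theorems 1.1 and 4.1]{CG} that
\begin{equation}\label{e:CG}
\min_{L'\sim L}\left\lceil\frac{x_{L'}(\phi_0)+1}{4}\right\rceil\ \ge\ \delta(Y,\ft):=\frac{\dtw(Y,\ft)+\dtw(-Y,\ft)+1}{2}.
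\end{equation}

In this paper we remove all three hypotheses and strengthen the conclusion. To a null-homologous knot $K$ in a closed $3$-manifold with a torsion \spinc structure $\fs$ we attach non-negative integers $\omega_k(K,\fs)$, for $k\ge0$. They are determined by the knot Floer complex and its flip map (Definition~\ref{d:omega}). Roughly, $\omega_k$ is the order of the $U$-torsion that no self-local map can remove from the Floer homology of the $0$-surgery, in its $k$-th \spinc structure. Put
\[
\Omega(K)=\max\{\,k+2\omega_k(K,\fs)-1 \mid k\ge 0,\ \fs\text{ torsion},\ \omega_k(K,\fs)>0\,\},
\]
with $\Omega(K)=0$ if the set is empty.

A non-zero class $\phi\in H^1(E)$ has a boundary link $J_\phi\subset\partial E$, with $b(\phi)$ components. We view $J_\phi$ inside a Dehn filling $Z$ of $E$, and call its knotification $K_\phi$.

\begin{thm}\label{t:main}
Let $L\subset S^3$ be any link and $\phi\in H^1(E)$ any non-zero class. For every rational homology sphere $Z$ obtained by Dehn filling $E$,
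\begin{equation}\label{e:main}
\min_{L'\sim L}x_{L'}(\phi)\ \ge\ 2\,\Omega(K_\phi)-b(\phi).
\end{equation}
\end{thm}

In the setting of~\eqref{e:CG} this becomes a sequence of inequalities, and the one with $k=0$ already implies~\eqref{e:CG}.

\begin{thm}\label{t:two}
Let $L=K_0\cup K_1$ have linking number $0$, and view $K_0$ in $Z=S^3_n(K_1)$, with $n\neq0$. For all $k\ge0$ and all $\fs$ with $\omega_k(K_0,\fs)>0$,
\[
\min_{L'\sim L}\left\lceil\frac{x_{L'}(\phi_0)+1-2k}{4}\right\rceil\ \ge\ \omega_k(K_0,\fs).
\]
Moreover $\omega_0(K_0,\fs)\ge\delta(Y,\fs_0)$ for every $\fs$, where $\fs_0$ is the torsion \spinc structure on $Y$ determined by $\fs$.
\end{thm}

For a knot $K\subset S^3$, Theorem~\ref{t:main} says that the concordance genus $g_c(K)$ is at least $\Omega(K)$. We will see that $\Omega(K)\ge\gamma(K)$, where $\gamma$ is Hom's lower bound for $g_c$~\cite{Hom15}, and that $\omega_k(K)\ge V_k(K)+V_k(-K)$. In particular,
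\begin{equation}\label{e:V}
V_k(K)+V_k(-K)\le\left\lceil\frac{g_c(K)-k}{2}\right\rceil\qquad\text{for }0\le k\le g_c(K).
\end{equation}
The case $k=0$ is~\eqref{e:CG} for the split union of $K$ and an unknot. Rasmussen~\cite{Ras} proved the analogous inequality for the $4$-genus, with only one term on the left.

The improvement over the earlier bounds is strict.

\begin{thm}\label{t:examples}
\leavevmode
\begin{enumerate}
\item[(I)] For each $p\ge1$ there is a topologically slice link $L_p$ with two unknotted components for which both sides of~\eqref{e:main}, with $\phi=\phi_0$ and $Z=S^3_1(K_1)$, equal $2p-1$, while $\delta(Y)=1$.
\item[(II)] For each $a\ge2$ there is a knot $Q_a\subset S^3$ with $\Omega(Q_a)\ge2a+1$, while $\gamma(Q_a)\le2a$ and the lower bounds for $g_c(Q_a)$ given by~\eqref{e:CG} and~\eqref{e:V} are at most $2a-1$.
\end{enumerate}
\end{thm}

The main step is Theorem~\ref{t:torsion}. For a null-homologous knot of genus $g$ in a rational homology sphere and for $0\le k\le g$, it says that $U^{\lceil (g-k)/2\rceil}$ annihilates the Floer homology of the $0$-surgery in the $k$-th \spinc structure, with generic twisted coefficients when $k=0$. The exponent is optimal for every $g$ and $k$.

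Estimates of this kind were obtained by Wu~\cite{WuU}, with exponent $g-k$, and by Gainullin~\cite{Ga}, with exponent $g+\lceil g_4/2\rceil$. Ni~\cite{NiTop} treated the case $k=g-2>0$. The factor $\frac12$ goes back to the higher type adjunction inequalities of Ozsv\'ath and Szab\'o~\cite{OShigher}. For $k>0$ our estimate is a quick consequence of an adjunction relation of Zemke~\cite{ZemGr}. The case $k=0$, which is the one needed to recover~\eqref{e:CG}, requires a further argument. The use of self-local maps to extract concordance invariants comes from work of Hendricks, Hom and Lidman~\cite{HHL} and of Zhou~\cite{Zhou}.

\subsection*{Organisation of the paper}
Section~\ref{s:prelim} turns norm-minimising surfaces into Seifert surfaces. Section~\ref{s:hf} collects the Floer-theoretic input and defines $\omega_k$. Theorem~\ref{t:main} is proved in Section~\ref{s:bounds}. Section~\ref{s:compare} compares it with earlier bounds and proves Theorem~\ref{t:two}, and Section~\ref{s:examples} contains the examples.

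\subsection*{Notation}
Manifolds are smooth and oriented. We set $\F=\Z/2\Z$, $R=\F[T,T^{-1}]$ and $\KK=\F(T)$, and write $\doteq$ for equality up to a power of $T$. The reversed mirror of $K$ is $-K$.

\section{Preliminaries}\label{s:prelim}

A \emph{strong concordance} from $L$ to $L'$ is a union of disjoint annuli in $S^3\times[0,1]$, each joining a component of $L$ to the corresponding component of $L'$. The norm $x_L(\phi)$ is the least value of $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$ over properly embedded surfaces $S\subset E$ dual to $\phi$, where the $S_i$ are the components of $S$.

On each torus of $\partial E$, the boundary of $\phi\in H_2(E,\partial E)$ is $n$ times a primitive class, for some $n\ge0$. Represent it by $n$ parallel, coherently oriented curves. The union of all these curves is $J_\phi$. It is non-empty when $\phi\ne0$, since the meridians generate $H_1(E)$.

Let $Z$ be a rational homology sphere obtained by filling all of $\partial E$, and put $b=b(\phi)$. Following~\cite[Section 2.1]{OSknot}, attach $b-1$ one-handles with feet on $J_\phi$ so as to connect its components, and run an oriented band over each handle. The result is the \emph{knotification} $K_\phi$, a knot in $Z^\#=Z\#^{b-1}(S^2\times S^1)$.

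\begin{defi}
A Seifert surface is \emph{good} if it has a geometric symplectic basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ in which every $\alpha_i$ is torsion in the homology of the ambient manifold.
\end{defi}

In a rational homology sphere every Seifert surface is good, and adding a trivial handle preserves goodness. A push-off of $\alpha_i$ misses the surface, so it is also torsion in the homology of the knot exterior.

\begin{lemma}\label{l:surface}
The knot $K_\phi$ has a good Seifert surface of genus $g$, with $2g\le x_L(\phi)+b$.
\end{lemma}

\begin{proof}
Start from a surface realising $x_L(\phi)$. Cap its inessential boundary curves with discs, join adjacent boundary curves of opposite orientations by annuli, and discard closed components. None of these steps increases $\chi_-$. We obtain a surface $F$ with no closed components, with $\partial F=J_\phi$ and $-\chi(F)\le x_L(\phi)$. Adding the bands gives a connected Seifert surface $F'$ for $K_\phi$, whose genus $g$ satisfies $2g=b-\chi(F)$.

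If $F$ has $c$ components and total genus $g_0$, then $g=g_0+b-c$. Choose one curve in each handle of $F$, and in each component of $F$ take push-offs of all but one of the boundary curves. These $g$ curves are disjoint and independent in $H_1(F)\subset H_1(F')$, so they form half of a geometric symplectic basis of $F'$. They lie in a punctured copy of $Z$, so they are torsion in $H_1(Z^\#)$.
\end{proof}

\section{Heegaard Floer homology}\label{s:hf}

We use the cobordism maps of~\cite{OSfour}, with their blow-up formula and their composition law, both untwisted and twisted~\cite[Section 3]{OSfour}. Recall also that, for a fixed class $y$ in $\HF^+$, only finitely many of the classes $F^+_{W,\fu}(y)$ are non-zero.

For a surface $S$ with one boundary component and a geometric symplectic basis $\alpha_i,\beta_i$, put $\xi(S)=\prod_i(U+\alpha_i\wedge\beta_i)$. Curves in a cobordism $W$ act through $H_1(W)/\mathrm{Tors}$.

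\begin{thm}[{\cite[Theorem 1.5]{ZemGr}}]\label{t:Zemke}
Let $\Sigma$ be a closed surface in a cobordism $W$, divided by a simple closed curve into connected subsurfaces $\Sigma_w$ and $\Sigma_z$. If $\fu$ is a \spinc structure with $\langle c_1(\fu),\Sigma\rangle-\Sigma\cdot\Sigma=2g(\Sigma_w)-2g(\Sigma_z)$, then
\[
F_{W,\fu}(\xi(\Sigma_w)\otimes-)\simeq F_{W,\fu-\PD[\Sigma]}(\xi(\Sigma_z)\otimes-)
\]
as maps on $\CF^-$.
\end{thm}

The homotopy is $U$-equivariant, so the relation also holds on $\HF^+$.

For the rest of this section, $K$ is a null-homologous knot in an arbitrary closed $3$-manifold $Z$, and $\fs$ is a torsion \spinc structure on $Z$. Let $Y$ be the $0$-surgery along $K$. Let $\fs_k$ be the \spinc structure on $Y$ that agrees with $\fs$ on the knot exterior and whose Chern class evaluates to $2k$ on a capped Seifert surface. We write $\tHF(Y)$ for Floer homology with coefficients in $R$, twisted by evaluation on the meridian. When $b_1(Z)=0$ this is the fully twisted theory.

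For $j\in\Z$, let $Z_j$ be the $1/j$-surgery along $K$. Let $\cH_j$ be the group $\HF^+(Z_j)$ in the \spinc structure that agrees with $\fs$ on the exterior.

\begin{thm}[{\cite[Theorem 9.21]{OSprop}, \cite[Theorem 9.1]{JM}}]\label{t:triangle}
The twisted maps of the three $2$-handle cobordisms of the triad $(Z_{j-1},Y,Z_j)$ form an exact sequence
\[
\cdots\to\cH_j\otimes R\xrightarrow{\ F_j\ }\cH_{j-1}\otimes R\to\bigoplus_{k\in\Z}\tHF^+(Y,\fs_k)\to\cH_j\otimes R\to\cdots.
\]
Here $F_j\doteq\sum_iT^iF_{j,i}$, where $F_{j,i}\colon\cH_j\to\cH_{j-1}$ is the untwisted map for the \spinc structure whose Chern class evaluates to $2i-1$ on a suitably oriented capped Seifert surface.
\end{thm}

This surface has square $-1$, so $F_{j,i}$ has degree $-i(i-1)$.

Let $C=\CFK^\infty(Z,K,\fs)$, and consider the subcomplexes
\[
B_w=C\{i\le0\},\qquad B_z=C\{j\le0\},\qquad A_k=B_w\cap U^{-k}B_z .
\]
Moving the basepoint from $z$ to $w$ along $K$ gives a graded homotopy equivalence $\Phi\colon B_z\to B_w$, called the \emph{flip map}~\cite{OSint,HL}. Let $v\colon A_k\to B_w$ be the inclusion and let $h=\Phi U^k\colon A_k\to B_w$. Put $t=T$ if $k=0$ and $t=1$ if $k>0$, and define
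\[
X_k=\mathrm{Cone}\bigl(v+th\colon A_k\otimes_{\F[U]}\KK[[U]]\to B_w\otimes_{\F[U]}\KK[[U]]\bigr).
\]

\begin{thm}[{\cite[Section 4.8]{OSint}, \cite[Theorems 3.1 and 3.3]{NiG}}]\label{t:cone}
There are $U$-equivariant isomorphisms
\[
H_*(X_0)\cong\tHF^+(Y,\fs_0)\otimes_R\KK,\qquad H_*(X_k)\cong\HF^+(Y,\fs_k)\otimes_\F\KK\quad(k>0).
\]
Moreover, $\tHF^-(Y,\fs_0)$ is isomorphic, as a relatively graded $R[U]$-module, to the homology of the cone of $v+Th\colon A_0\otimes R\to B_w\otimes R$.
\end{thm}

The references state the formula in the plus flavour, so we explain the translation. The automorphism $\Phi_*$ of $H_*(C)$ has finite order, so $1+tU^k\Phi_*$ is invertible over $\KK((U))$. Hence $U^{-1}X_k$ is acyclic, and $H_*(X_k)$ is the homology of $U^{-1}X_k/X_k$, which is the plus cone. For the last statement, the formula is proved through quasi-isomorphisms of the truncations $\ker U^N\subset\tCF^+$ for all $N$, and these determine the graded minus version.

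\begin{defi}\label{d:omega}
A \emph{local map} $(C,\Phi)\to(C',\Phi')$ is a pair $(f,\eta)$, where $f\colon C\to C'$ is a graded, bifiltered, $U$-equivariant quasi-isomorphism and $\eta\colon B_z\to B'_w$ is a $U$-equivariant homotopy of degree $1$ between $f\Phi$ and $\Phi'f$. It induces the chain map
\[
X_k\to X_k',\qquad(a,b)\mapsto(fa,\ fb+t\eta U^ka).
\]
We let $\omega_k(K,\fs)$ be the least $m\ge0$ such that $U^m(f,\eta)_*=0$ on $H_*(X_k)$ for some local map $(f,\eta)$ from $(C,\Phi)$ to itself.
\end{defi}

There are only finitely many self-local maps. Local maps compose, compatibly with the induced maps. Thus, if there are local maps in both directions between two complexes, any self-local map of one yields a self-local map of the other that factors through it. The two complexes then have the same invariants $\omega_k$.

Forgetting $\eta$ gives the usual notion of local equivalence. For knots in $S^3$ a homotopy $\eta$ always exists, because $B_w$ and $B_z$ are homotopy equivalent to $\F[U]$.

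\begin{prop}\label{p:invariance}
Let $W$ be an integral homology cobordism from $Z$ to $Z'$ containing an annulus from $K$ to $K'$. Suppose that $W$ and its reverse induce isomorphisms on $\HF^\infty$ in all torsion \spinc structures. Then $\omega_k(K,\fs)=\omega_k(K',\fs')$ for corresponding $\fs$ and $\fs'$.
\end{prop}

\begin{proof}
Divide the annulus into a $w$-strip and a $z$-strip. The link cobordism map of~\cite{ZemLink} is a bifiltered map $f\colon C\to C'$, and it preserves the gradings by~\cite[Theorem 1.4]{ZemGr}. By~\cite[Theorem C]{ZemLink}, its restrictions to $B_w$ and $B_z$ are homotopic to the cobordism maps of $W$ along the cores of the two strips. Both use the same \spinc structure, since the annulus is null-homologous. In particular, $f$ is a quasi-isomorphism.

A basepoint-moving map is the map of a product cobordism with the corresponding path~\cite{ZemGraph}. So $f\Phi$ and $\Phi'f$ are the maps of $W$ along two paths from $z$ to $w'$. These paths cobound a rectangle in the annulus, and therefore $f\Phi\simeq\Phi'f$. Reversing the cobordism gives a local map in the other direction.
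\end{proof}

\section{Bounds on the Thurston norm}\label{s:bounds}

We keep the notation of Section~\ref{s:hf}. Theorem~\ref{t:main} will follow from this estimate.

\begin{thm}\label{t:torsion}
Suppose that $K$ has a good Seifert surface of genus $g$. If $k,m\ge0$ and $k+2m\ge g$, then $U^m\cdot H_*(X_k)=0$.
\end{thm}

When $k=0$, Theorem~\ref{t:Zemke} gives no information about $Y\times[0,1]$. We will apply it instead to the cobordisms $Z_j\to Y\to Z_{j'}$, after showing that they detect all of $\tHF^+(Y,\fs_0)$ up to $R$-torsion. Let
\[
G_j\colon\cH_j\otimes R\to\tHF^+(Y,\fs_0),\qquad P_j\colon\tHF^+(Y,\fs_0)\to\cH_j\otimes R
\]
be the $\fs_0$-components of the maps in Theorem~\ref{t:triangle}. They are homogeneous. Exactness gives
\begin{equation}\label{e:exact}
\ker P_j\subset\im G_{j-1},
\end{equation}
and also $F_jP_j=0$ and $G_{j-1}F_j=0$. Keeping only the degree-zero part of $F_j$, we get
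\begin{equation}\label{e:zero}
(F_{j,0}+TF_{j,1})\,P_j=0,\qquad G_{j-1}\,(F_{j,0}+TF_{j,1})=0.
\end{equation}

The composition of two consecutive cobordisms of a triad is the third one, reversed and blown up once. Thus $Y\to Z_j\to Z_{j-1}$ is the blow-up of $Y\to Z_{j-1}$, and $Z_j\to Z_{j-1}\to Y$ is the blow-up of $Z_j\to Y$. In both cases the exceptional class is the difference of the two capped Seifert surfaces. For the \spinc structure that restricts to $\fs_0$ and to the structure of $F_{j,0}$, the Chern class therefore evaluates to $\pm1$ on it. The composition law and the blow-up formula give
\begin{equation}\label{e:blowup}
F_{j,0}\,P_j\doteq P_{j-1},\qquad G_{j-1}\,F_{j,0}\doteq G_j.
\end{equation}

\begin{lemma}\label{l:detect}
Let $y\in\tHF^+(Y,\fs_0)$ be homogeneous. Then $y\in\im G_j$ for some $j$. If $y\in\im G_j$ for every $j$, then $y$ is $R$-torsion.
\end{lemma}

\begin{proof}
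Write $P_j(y)=\sum_{i=p}^qy_iT^i$, with $y_i\in\cH_j$. The coefficient of $T^p$ in the first equation of~\eqref{e:zero} gives $F_{j,0}(y_p)=0$. By~\eqref{e:blowup},
\[
P_{j-1}(y)\doteq\sum_{i=p+1}^qF_{j,0}(y_i)\,T^i,
\]
which is a shorter Laurent polynomial. Hence $P_j(y)=0$ for $j\ll0$, and the first claim follows from~\eqref{e:exact}.

For the second claim, normalise the maps $G_j$, for $j\ge1$, so that $G_j=G_{j-1}F_{j,0}$. By~\eqref{e:zero}, we also have $G_j=TG_{j-1}F_{j,1}$. Let $N_j$ be the part of $G_j(\cH_j\otimes1)$ in the degree of $y$. It is a finite-dimensional $\F$-vector space, and
\[
N_j\subset N_{j-1}\cap TN_{j-1}.
\]
For large $j$ the dimensions stabilise, so $N_j=N_{j-1}=TN_{j-1}$. Then $N_j$ is a finite $R$-module, and it is the whole image of $G_j$ in this degree. It contains $y$, so $y$ is $R$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torsion}]
Add trivial handles to the Seifert surface and cap it off, obtaining $\Sigma\subset Y$ of genus $k+2m$. Divide $\Sigma$, compatibly with the symplectic basis, into $\Sigma_w$ of genus $k+m$ and $\Sigma_z$ of genus $m$. The curves $\alpha_i$ are torsion in $H_1(Y)$. So, in any cobordism containing $Y$, the elements $\xi(\Sigma_w)$ and $\xi(\Sigma_z)$ act as $U^{k+m}$ and $U^m$.

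Suppose that $k>0$. In $Y\times[0,1]$ we have $\PD[\Sigma]=0$, so Theorem~\ref{t:Zemke} gives $U^m=U^{m+k}$ on $\HF^+(Y,\fs_k)$. Every class is killed by some power of $U$, so $U^m=0$. We conclude by Theorem~\ref{t:cone}.

Suppose now that $k=0$. For $j,j'\in\Z$, let $W$ be the composite cobordism $Z_j\to Y\to Z_{j'}$. Seen from $Y$, both $2$-handles are attached along the core of the surgery solid torus. Their cores form a sphere meeting $\Sigma$ once, so $\PD[\Sigma]$ has infinite order in $H^2(W)$. If $\fu$ restricts to $\fs_0$, then Theorem~\ref{t:Zemke} gives
\[
U^mF^+_{W,\fu}=U^mF^+_{W,\fu-n\PD[\Sigma]}\qquad\text{for all }n\in\Z .
\]
On a fixed class the right-hand side vanishes for large $n$, so $U^mF^+_{W,\fu}=0$. By the twisted composition law, $P_{j'}G_j$ is a sum of these maps weighted by powers of $T$. Therefore $U^mP_{j'}G_j=0$.

Let $y\in\tHF^+(Y,\fs_0)$ be homogeneous. By Lemma~\ref{l:detect} it lies in the image of some $G_j$, so $P_{j'}(U^my)=0$ for every $j'$. By~\eqref{e:exact}, $U^my$ lies in the image of every $G_{j'}$, and by Lemma~\ref{l:detect} it is $R$-torsion. Hence $U^m$ annihilates $\tHF^+(Y,\fs_0)\otimes_R\KK\cong H_*(X_0)$.
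\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $g$ be as in Lemma~\ref{l:surface}, and suppose that $\omega=\omega_k(K_\phi,\fs)>0$. The identity is a local map, so $U^{\omega-1}H_*(X_k)\neq0$. Theorem~\ref{t:torsion} then forces $k+2(\omega-1)<g$. Thus $\Omega(K_\phi)\le g$, and
\[
x_L(\phi)\ge2\,\Omega(K_\phi)-b(\phi).
\]

It remains to show that the right-hand side does not change when $L$ is replaced by $L'\sim L$. The exterior of the concordance is a homology cobordism which is a product along its side boundary, preserving meridians and Seifert longitudes. Linking numbers are preserved too, so $J_\phi$ is carried to $J'_\phi$. Filling along the given slopes yields an integral homology cobordism $W$ from $Z$ to a filling $Z'$ of the exterior of $L'$. Now knotify at every level of the product region. This gives a homology cobordism $W^\#$ from $Z^\#$ to $(Z')^\#$, containing an annulus from $K_\phi$ to $K_\phi'$.

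The cobordism $W$ induces isomorphisms on $\HF^\infty$~\cite[Section 9]{OSabs}. Attaching the $1$-handles to $Z$ and then gluing on $W^\#$ gives the same cobordism as attaching them after $W$. So the image of $F^\infty_{W^\#}$ contains $\HF^\infty(Z')\otimes\Theta_{\rm top}$, where $\Theta_{\rm top}$ is the top generator for $\#^{b-1}(S^2\times S^1)$. This subspace generates the target under the action of $H_1$. Hence $F^\infty_{W^\#}$ is onto, and it is an isomorphism because the ranks agree. The same holds for the reversed cobordism, and Proposition~\ref{p:invariance} applies.
\end{proof}

\section{Comparing with earlier bounds}\label{s:compare}

\subsection{Twisted correction terms}

\begin{prop}\label{p:CG}
If $Z$ is a rational homology sphere, then $\omega_0(K,\fs)\ge\delta(Y,\fs_0)$.
\end{prop}

\begin{proof}
We drop $\fs_0$ from the notation. Let $N$ be the homology of the subcomplex $\tCF^{\le0}(Y)\subset\tCF^\infty(Y)$, which is $\tHF^-(Y)$ with shifted grading. Then $U^{-1}N=\tHF^\infty(Y)\cong\F[U,U^{-1}]$, with $T$ acting trivially~\cite[Theorem 10.12]{OSprop}. Call a homogeneous class of $N$ \emph{essential} if it is not $U$-torsion. Let $d_1$ be the top degree of an essential class, and let $d_2$ be the top degree of an essential class that is $R$-torsion.

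By definition, $\dtw(Y)$ is the lowest degree in which $\tHF^\infty(Y)\to\tHF^+(Y)$ is non-zero, so $\dtw(Y)=d_1$. Duality identifies $\tCF^+_n(-Y)$ with $\Hom_R(\tCF^{\le0}_{-n}(Y),R)$, up to inverting $T$, and similarly for $\tCF^\infty$. Since $\tHF^\infty(Y)$ is $R$-torsion, the universal coefficient theorem identifies the map $\tHF^\infty_n(-Y)\to\tHF_n^+(-Y)$ with
\[
\Ext_R(\tHF^\infty_{-n-1}(Y),R)\to\Ext_R(N_{-n-1},R)\hookrightarrow\tHF^+_n(-Y).
\]
For a finitely generated $R$-module $M$ we have $\Ext_R(M,R)=\Hom_R(\mathrm{Tors}\,M,\KK/R)$. So this map is non-zero exactly when $N_{-n-1}$ contains an essential $R$-torsion class. It follows that $\dtw(-Y)=-d_2-1$, and $2\delta(Y)=d_1-d_2$.

By Theorem~\ref{t:cone}, a self-local map acts on $N$. The action preserves degrees and is an isomorphism on $U^{-1}N$. Its image therefore contains an essential class $y$ of degree $d_1$. If $U^m$ kills the image in $H_*(X_0)=N\otimes_R\KK$, then $U^my$ is essential and $R$-torsion. Hence $d_1-2m\le d_2$.
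\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
The link $J_{\phi_0}$ is the Seifert longitude of $K_0$, so $b(\phi_0)=1$ and $K_{\phi_0}$ is isotopic to $K_0$ in $Z$. If $\omega_k>0$, then Theorem~\ref{t:main} gives $x_{L'}(\phi_0)+1-2k\ge4\omega_k-2$, which implies the first claim. The second claim is Proposition~\ref{p:CG}.
\end{proof}

\subsection{Ordinary correction terms}

For a graded complex $M$ over $\F[U]$, let $d(M)$ be the top degree of a homology class that is not $U$-torsion. Put $M_k=B_w+U^{-k}B_z$, and define
\[
2V_k=d(B_w)-d(A_k),\qquad 2\overline V_k=d(M_k)-d(U^{-k}B_z).
\]
Both numbers are non-negative. In $S^3$, the first is the usual invariant $V_k(K)$. There the dual of $M_k$ is the complex $A_{-k}$ of $-K$, and the identity $V_{-k}=V_k+k$ gives $\overline V_k=V_k(-K)$.

\begin{prop}\label{p:V}
For every $(Z,K,\fs)$ and every $k\ge0$, we have $\omega_k\ge V_k+\overline V_k$.
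\end{prop}

\begin{proof}
The complex $M_k$ is quasi-isomorphic to the cone of $A_k\to B_w\oplus U^{-k}B_z$. After extending scalars, this cone maps onto $X_k$ by
\[
\pi(a,b,b')=(a,\ b+t\Phi U^kb'),
\]
and the kernel of $\pi$ is a copy of $U^{-k}B_z$. The map $\pi$ intertwines $f$ and $(f,\eta)$, up to the homotopy $(a,b,b')\mapsto(0,t\eta U^kb')$. So, with $m=\omega_k$, there is a non-torsion class $y\in H_*(M_k)$ of degree $d(M_k)$ such that $\pi_*(U^my)=0$. Writing $\iota_w$ and $\iota_z$ for the inclusions into $M_k$, exactness gives
\[
U^my=\iota_z\beta+t\,\iota_w\Phi U^k\beta\qquad\text{for some }\beta\in H_*(U^{-k}B_z)\otimes\KK[[U]].
\]

If $k>0$, let $\beta_n$ be the component of $\beta$ in degree $\deg(U^my)-2kn$. If $k=0$, take the component of $\beta$ in degree $\deg(U^my)$ and expand it as a Laurent series $\sum_n\beta_nT^n$. In both cases $\beta_n=0$ for $n\ll0$, and
\[
\iota_z\beta_n+\iota_w\Phi U^k\beta_{n-1}=\begin{cases}U^my&\text{if }n=0,\\0&\text{otherwise.}\end{cases}
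\]
All the maps here become isomorphisms when $U$ is inverted. So $\beta_n$ is torsion for $n<0$, and $\beta_0$ is not. By the equation for $n=1$ and the Mayer--Vietoris sequence, $\Phi U^k\beta_0$ comes from a class in $H_*(A_k)$. Therefore $d(A_k)\ge d(M_k)-2m-2k$. Since $d(U^{-k}B_z)=d(B_w)+2k$, this is the claim.
\end{proof}

Together with Theorem~\ref{t:main}, this proves~\eqref{e:V}. It also shows that, for the filling $Z=S^3$,
\begin{equation}\label{e:tau}
\Omega(K_\phi)\ge\tau_{\rm top}(J_\phi).
\end{equation}
Here $\tau_{\rm top}$ is the invariant of Hedden and Raoux~\cite{HR}: the filtration level of $\Theta_{\rm top}$ in the hat complex of the knotification. Indeed, if $V_k=0$ then $\Theta_{\rm top}$ comes from $A_k$, so $\tau_{\rm top}\le k$.

\subsection{Hom's bound}

For $K\subset S^3$, let $w(K)$ be the smallest top Alexander grading of a complex that is locally equivalent, in the usual sense, to $\CFK^\infty(K)$. Hom's $\gamma(K)$ is the corresponding quantity for the coarser relation of $\varepsilon$-equivalence, so $\gamma(K)\le w(K)$.

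\begin{prop}\label{p:Hom}
For every knot $K\subset S^3$, we have $\Omega(K)\ge w(K)$.
\end{prop}

\begin{proof}
We have $\omega_k=0$ for $k\ge\Omega(K)$, and $H_*(X_k)=0$ for $k\ge g(K)$. Composing finitely many self-local maps, we find $(f,\eta)$ inducing zero on $H_*(X_k)$ for all $k\ge\Omega(K)$. Passing to a power, we may assume that $f$ is idempotent. Then $C'=f(C)$ is a summand of $C$, locally equivalent to it.

Since $H_*(B_w)=\F[U]$ is torsion-free,
\begin{equation}\label{e:lift}
\text{every $U$-torsion class of $H_*(A_k)$ lifts to $H_*(X_k)$.}
\end{equation}
So for $k\ge\Omega(K)$ the map $f_*$ kills the torsion of $H_*(A_k)$. Also $V_k=0$, by Proposition~\ref{p:V}. Hence $A_k'\to B_w'$ is a quasi-isomorphism, that is, $C'\{i\le0,\ j>k\}$ is acyclic. If $s$ is the top Alexander grading of a reduced model of $C'$, this quotient is not acyclic for $k=s-1$. Therefore $s\le\Omega(K)$.
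\end{proof}

\section{Examples}\label{s:examples}

The torus knot $T_{2,2g+1}$ has $V_k=\lceil(g-k)/2\rceil$ for $0\le k\le g$. By Proposition~\ref{p:V}, the exponent in Theorem~\ref{t:torsion} cannot be lowered for any $g$ and $k$.

Equality in~\eqref{e:main} occurs for any number of components. Suppose that $L$ bounds a quasipositive surface $F$ with no disc components, and take $\phi=[F]$. Then $2\tau_{\rm top}(L)=b(\phi)-\chi(F)$ by~\cite{HR}, and equality follows from~\eqref{e:tau}. Equality does not hold for every link: the figure-eight knot is not slice, but its complex is locally trivial, so it has $\Omega=0$.

\subsection{An unbounded gap}

\begin{proof}[Proof of Theorem~\ref{t:examples}(I)]
We cable an example from~\cite[Section 6]{CG}. Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil, and let $L_1=K_0\cup K_1$ be the Bing double of $D$. Since $D$ is topologically slice~\cite{FQ}, so is $L_1$. Both components are unknotted, and $K_0$ bounds a disc meeting $K_1$ twice. As shown in~\cite{CG}, $+1$-surgery along $K_1$ turns $K_0$ into the positive Whitehead double $J$ of $D$, and
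\[
\tau(J)=g(J)=V_0(J)=1,\qquad V_0(-J)=0 .
\]

Let $L_p$ be obtained from $L_1$ by replacing $K_0$ with its $(p,1)$-cable. This link is again topologically slice. The new component bounds a disc meeting $K_1$ in $2p$ points, so it is unknotted and $x_{L_p}(\phi_0)\le2p-1$. In $Z=S^3_1(K_1)=S^3$ it becomes the cable $J_{p,1}$. Since $\tau(J)=g(J)=1$, we have $\varepsilon(J)=1$, and Hom's cabling formula~\cite{Hom14} gives $\tau(J_{p,1})=p$. By~\eqref{e:tau}, $\Omega(J_{p,1})\ge p$. So both sides of~\eqref{e:main} equal $2p-1$.

On the other hand, $\delta(Y)=V_0(J_{p,1})+V_0(-J_{p,1})$ by~\cite[Example 3.9]{BG}. Taking the $(p,1)$-cable preserves $V_0$~\cite{WuCable}, so the first term is $1$. The knot $-J_{p,1}=(-J)_{p,-1}$ is obtained from $(-J)_{p,1}$ by changing positive crossings, and this does not increase $V_0$~\cite[Theorem 6.1]{BH}. So the second term is $0$.
\end{proof}

\subsection{Beyond the earlier Floer bounds}

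In the previous family the lower bound is already visible through $\tau$. We now give knots for which $\Omega$ exceeds all the Floer-theoretic bounds of Section~\ref{s:compare} at once. Let $T_{2,3;2,5}$ be the $(2,5)$-cable of $T_{2,3}$, and for $a\ge2$ put
\[
Q_a=\bigl(\#^{a+1}\,T_{2,3;2,5}\bigr)\ \#\ \bigl(\#^{a}\,(-T_{4,5})\bigr).
\]
The idea of cancelling these two knots against each other is taken from~\cite{Hom16}.

We regard knot complexes as complexes over $\F[\cU,\cV]$, where $U=\cU\cV$ and the variables $\cU$ and $\cV$ have Alexander gradings $-1$ and $1$. Then $A_k$ is the part in Alexander grading $k$. For a monomial ideal $I$, let $S(I)$ be its minimal free resolution, which is a staircase. Set
\[
I_1=(\cV^4,\cU\cV,\cU^4),\qquad I_2=(\cV^2,\cU^2).
\]

\begin{lemma}\label{l:Qa}
The complex of $Q_a$ is locally equivalent to $S(I_1)\otimes S(I_2^a)^*$. It is also locally equivalent to the complex $D_a$ with generators $y_0,\dots,y_{2a},p,q,p',q'$ and differential
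\begin{gather*}
\partial y_i=\cV^2y_{i-1}+\cU^2y_{i+1}\quad(i\text{ even}),\qquad\partial y_i=0\quad(i\text{ odd}),\\
\partial p=\cU q+\cV^3y_0,\quad\partial q=\cU\cV^3y_1,\quad
\partial p'=\cV q'+\cU^3y_{2a},\quad\partial q'=\cU^3\cV y_{2a-1},
\end{gather*}
where $y_{-1}=y_{2a+1}=0$. The Alexander gradings of $y_i,p,q,p',q'$ are $2i-2a$, $3-2a$, $4-2a$, $2a-3$, $2a-4$ respectively.
\end{lemma}

\begin{proof}
The knots $T_{2,3;2,5}$ and $T_{4,5}$ are L-space knots, with staircases of step lengths $(1,3,3,1)$ and $(1,3,2,2,3,1)$; see~\cite{Hom16}. These are $S(I_1)$ and $S(I_1I_2)$.

Multiplication lifts to a local map $S(I_1)\otimes S(I_2)\to S(I_1I_2)$. The minimal monomials of $I_1I_2$ are
\[
\cV^4\cdot\cV^2,\quad\cU\cV\cdot\cV^2,\quad\cU\cV\cdot\cU^2,\quad\cU^4\cdot\cU^2 .
\]
Consecutive ones differ by one step in one factor, so $S(I_1I_2)$ includes into the tensor product. This is a local map in the other direction. In the same way, $S(I_2^a)$ is locally equivalent to $S(I_2^{a-1})\otimes S(I_2)$. The first claim follows.

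Now $S(I_1)$ has generators $e_0,e_1,e_2,f_0,f_1$, with $\partial f_0=\cU e_0+\cV^3e_1$ and $\partial f_1=\cU^3e_1+\cV e_2$. The complex $S(I_2^a)^*$ has generators $s_0,\dots,s_{2a}$, with the same differential as the $y_i$. The elements
\begin{gather*}
y_i=e_1s_i,\qquad p=f_0s_0,\qquad q=e_0s_0+\cU f_0s_1,\\
p'=f_1s_{2a},\qquad q'=e_2s_{2a}+\cV f_1s_{2a-1}
\end{gather*}
span a copy of $D_a$. For each even $i$ with $2\le i\le2a$, put
\begin{gather*}
r_1=f_0s_i,\qquad r_2=e_0s_i+\cU f_0s_{i+1},\\
r_3=f_0s_{i-1}+\cV e_1s_i,\qquad r_4=e_0s_{i-1}+\cU\cV e_1s_{i+1}.
\end{gather*}
Then $\partial r_1=\cU r_2+\cV^2r_3$, $\partial r_2=\cV^2r_4$ and $\partial r_3=\cU r_4$. So these elements span a subcomplex that is acyclic once $U$ is inverted. The same is true of their images under the symmetry
\[
\cU\leftrightarrow\cV,\qquad e_0\leftrightarrow e_2,\qquad f_0\leftrightarrow f_1,\qquad s_i\leftrightarrow s_{2a-i}.
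\]
Modulo $(\cU,\cV)$, the elements listed are exactly the product basis. Hence the tensor product is the direct sum of $D_a$ and these subcomplexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}(II)]
The top Alexander grading of $D_a$ is $2a$, so $\gamma(Q_a)\le w(Q_a)\le2a$.

Suppose that $\cU^n\cV^{n+k}I\subset I'$. Lifting multiplication by this monomial gives a non-torsion cycle in $S(I')\otimes S(I)^*$, which shows that this complex has $V_k\le n$. Since $I_2^a\subset I_1$, we get $V_k(Q_a)=0$ for $k\ge0$. The ideal $I_2^a$ contains all monomials of degree at least $2a+1$, and $I_1\subset(\cU,\cV)^2$. So $V_k(-Q_a)\le n$ whenever $n\ge0$ and $k+2n\ge2a-1$. Thus~\eqref{e:V}, and in particular~\eqref{e:CG}, gives at most $g_c(Q_a)\ge2a-1$.

Finally, let $k=2a-2$. The cycle $y_{2a-1}$ lies in $A_k(D_a)$, and $U^2y_{2a-1}=\partial(\cU^2y_{2a})$. In any boundary, the coefficient of $y_{2a-1}$ lies in $(\cU^2,\cV^2)$, so $Uy_{2a-1}$ is not a boundary. Hence $[y_{2a-1}]$ is a torsion class of order exactly $2$.

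Modulo $\cU\cV$, the complex $D_a$ is a single chain
\[
q,\ p,\ y_0,\ \dots,\ y_{2a},\ p',\ q'
\]
joined alternately by $\cU$-arrows and $\cV$-arrows. This is a standard complex in the sense of~\cite{DHST}, and every self-local map of a standard complex is an isomorphism~\cite[Lemma 6.6]{DHST}. By the graded Nakayama lemma, the same holds for $D_a$.

Let $C$ be the complex of $Q_a$, and let $(f,\eta)$ be any self-local map of $C$. Using Lemma~\ref{l:Qa}, form the composition
\[
D_a\to C\xrightarrow{\ f\ }C\to D_a .
\]
It is an isomorphism, so $Uf_*$ is non-zero on the torsion of $H_*(A_k)$. By~\eqref{e:lift}, $U(f,\eta)_*$ is non-zero on $H_*(X_k)$. Therefore $\omega_{2a-2}(Q_a)\ge2$, and $\Omega(Q_a)\ge2a+1$.
\end{proof}

\end{document}
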